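# Peano Arithmetic and Russell's 1925 Theory of Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the second edition of *Principia Mathematica*, Russell dropped the axiom of reducibility, assumed extensionality, allowed functions to take arguments of arbitrary order, and claimed to recover mathematical induction. In 1944 Gödel noted a gap in the proof and asked whether, or to what extent, the theory of the integers can be obtained in this way. We answer both parts of the question for an explicit formalization of the 1925 system with an axiom of infinity. The main results are: (i) full induction is unprovable, for Russell's definition of number and for every other definition of a fixed order (cf. Theorem 9), and (ii) the system is nonetheless mutually interpretable with first-order Peano arithmetic (cf. Corollary 31 and Figure 1).

*Keywords:* ramified type theory, extensionality, predicativity, recursively saturated, functional interpretation, interpretability

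*MSC:* 03F35, 03F25, 03F05, 03C50

## 1. Introduction, Definitions, and Overview of the Results

### 1.1. Introduction

In a ramified theory of types, each order $m$ has its own natural numbers: the class $N_m$ of objects that belong to every inductive class of order $m$. The first edition of *Principia* identified these classes by means of the axiom of reducibility. The second edition [21] adopted instead the principle that a function enters a proposition only through its values. As Gödel explained [7], this principle makes functions extensional, and it lets a function take any argument of the right type, whatever the order of that argument.

In Appendix B of the second edition, Russell argued that $N_5$ then coincides with all later $N_m$. Gödel pointed out that the proof of \*89.16 is inconclusive. He recorded as unsolved the question of whether, or to what extent, the theory of integers can be obtained on the basis of the ramified hierarchy.

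Myhill [13] showed that induction cannot be recovered under the grammar of the first edition, in which the order of a function bounds the orders of its arguments. Landini [11] observed that this does not cover the 1925 grammar. He recovered induction from a strong extensionality principle, which Hazen and Davoren [10] disputed in their reconstruction of Russell's system (cf. Linsky [12] for the history). On the positive side, Burgess and Hazen [3] interpreted elementary arithmetic $I\Delta_0+\exp$ in ramified type theory with infinity. To our knowledge, it has remained open whether Russell's claim holds in the 1925 grammar without a strengthening of extensionality, and how much arithmetic that grammar yields.

Our approach to these questions partly resembles the method with which Walsh [20], following Barwise and Schlipf [1] and Ferreira and Wehmeier [5], compared predicative Fregean theories to arithmetic. That method takes the definable sets of a structure as the higher-order domain. When the relevant sets lie in a uniformly definable family, a quantifier over them reduces to a quantifier of lower complexity over the parameters of the family. Walsh obtains this uniformity from recursive saturation, and he formalizes the resulting models to bound interpretability strength.

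Russell's grammar provides a similar uniformity inside the theory. The objects definable from a parameter $p$ form a single family $u(p)$, where $u$ has low order even though $p$ does not. We use these families to interpret Peano arithmetic (§3), and we borrow Walsh's use of a recursively saturated model to refute Russell's claim (§2). The matching upper bound comes from cut elimination (§4).

### 1.2. Definition of the Signature and Theory of ${\tt RT}$

**Definition 1.** The *types* are the type $\iota$ of individuals and the *relation types* $\sigma_1\to\cdots\to\sigma_r\to o$, where $r\ge0$ and the $\sigma_i$ are types. Individual terms are built from $0$ and individual variables by a function symbol $S$. For each relation type $\tau$ and each $m\ge1$ there are variables $X^m$ of type $\tau$ and *order* $m$, and a quantifier $\forall^m_\tau$ of type $(\tau\to o)\to o$. Individual terms and the individual quantifier have order $0$.

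*Terms* are built from these symbols and $=,\neg,\vee$ by application and $\lambda$-abstraction, and are identified up to $\beta\eta$-conversion. The symbol $=$ applies only to individuals. A variable bound by $\lambda$ merely marks an argument place and has no order. *Formulas* are terms of type $o$, and $\forall X^m\varphi$ abbreviates $\forall^m_\tau(\lambda X.\varphi)$.

A term *has order* $m\ge1$ if, in its normal form, all free variables have order $\le m$ and all quantifiers have order $<m$.

So orders are cumulative, and the order of a function does not depend on its arguments. For instance, $\lambda F\lambda X.F(FX)$ has order $1$ and may be applied to an $F$ of any order.

**Definition 2.** The theory ${\tt RT}$ is given by classical logic, where a quantifier of order $m$ may be instantiated by any term of order $m$, together with the following axioms.

- *Identity:* $a=a$, and $a=b\to(\varphi(a)\to\varphi(b))$ for all $\varphi$.
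- *Infinity:* $Sa\ne0$, and $Sa=Sb\to a=b$.
- *Extensionality:* whenever $s$, $t$ and $\lambda Z.\varphi(Z)$ have order $m$,
$$\forall\bar z\,(s\bar z\leftrightarrow t\bar z)\to(\varphi(s)\leftrightarrow\varphi(t)),\tag{1}$$
where the relation variables among $\bar z$ have order $m$.

**Remark 3.** For relations between individuals, (1) is unrestricted, since $m$ may be taken as large as we like. At higher types some restriction on $\bar z$ is needed. The terms $\lambda X.\exists Y^1\forall x(Yx\leftrightarrow Xx)$ and $\lambda X.(0=0)$ agree on arguments of order $1$, and to substitute one for the other in all contexts is to assume reducibility.

Russell did not formalize his system, and reconstructions differ. Definition 2 follows Gödel's description and states infinity in Dedekind's form. Our negative results (§§2, 4) pass to every subsystem of ${\tt RT}$. Our positive result (§3) uses abstracts as arguments and extensionality at higher types. It applies the latter only to terms that have been shown to agree at a completely arbitrary argument.

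For questions of interpretability, we regard ${\tt RT}$ as a many-sorted first-order theory. It has a sort for each type and order, and a function symbol for each abstract with parameters.

**Definition 4.** A class $X$ of individuals is *inductive* if $X0$ and $\forall y(Xy\to X(Sy))$. We write $x\in N_m$ for $\forall X^m(X\text{ inductive}\to Xx)$.

### 1.3. Summary of Results about the Provability Relation

We show that there is no $m$ for which ${\tt RT}$ proves $N_m=N_{m+1}$ (Corollary 10). Changing the definition of number, or the type at which numbers are found, does not help (Theorem 9).

However, the classes $N_m$ carry a good deal of arithmetic. For all sufficiently large $m$, ${\tt RT}$ proves that $N_m$ satisfies every $\Pi_2$-theorem of first-order Peano arithmetic ${\tt PA}$ (Theorem 20). The $\Pi_1$-sentences that it proves about $N_m$ are exactly those provable in ${\tt PA}$ (Corollary 31).

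### 1.4. Summary of Results about the Interpretability Relation

We write $T_0\le_{\rm I}T_1$ if $T_0$ is interpretable in $T_1$, and $\equiv_{\rm I}$ for mutual interpretability. Our results are shown in Figure 1, where $T_1\Rightarrow T_0$ means that $T_0\le_{\rm I}T_1$ and not conversely.

$${\tt ACA}_0\ \Longrightarrow\ {\tt PA}\ \equiv_{\rm I}\ {\tt RT}\ \Longrightarrow\ I\Delta_0+\exp$$

*Figure 1: The interpretability strength of ${\tt RT}$.*

The equivalence in the middle is new. It contrasts with the ramified second-order systems studied by Burgess [2], which have finitary consistency proofs. We will use the following two known results.

**Proposition 5.** (i) If $T$ is computably enumerable and ${\tt PA}\vdash{\rm Con}(T_0)$ for each finite $T_0\subseteq T$, then $T\le_{\rm I}{\tt PA}$.

(ii) ${\tt PA}$ is interpretable in $I\Delta_0+\exp+\{{\rm Con}(T_0):T_0\subseteq{\tt PA}\text{ finite}\}$, and all axioms of the latter theory are theorems of ${\tt PA}$.

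*Proof.* See Feferman [4], Orey [14] and [9, Chapter III]. For the weak base theory in (ii), see Visser [19]. ∎

**Proposition 6.** There are $k_0\ge1$ and formulas of order $k_0$ defining a class $N$ of individuals and $+,\times,\le$ on $N$, such that ${\tt RT}$ proves that $N$ is inductive and that $(N,0,S,+,\times,\le)$ satisfies each axiom of $I\Delta_0$.

*Proof.* Burgess and Hazen [3] obtain Robinson's ${\tt Q}$ on an inductive class by defining addition and multiplication from their initial segments. One then passes to a definable cut satisfying $I\Delta_0$ (cf. [9, §V.5]). ∎

## 2. Recursively Saturated Models of ${\tt RT}$ and Associated Results

Myhill's strategy is to make the low orders nonstandard, so that a higher order can detect this. In the 1925 grammar, the nonstandard functions of low order must also act on the new arguments of high order. We arrange this by means of Friedman's partial surjections [6].

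Regard the full type hierarchy over $\omega$ as a many-sorted structure, with application maps and with names for all closed terms, orders being ignored. Let $\mathcal M=(M_\tau)_\tau$ be a recursively saturated elementary extension. We may identify $M_o$ with the two truth values and $M_{\sigma\to\tau}$ with a set of functions from $M_\sigma$ to $M_\tau$. Then $\mathcal M$ is closed under $\lambda$-definitions. Let $(V_\tau)_\tau$ be the full type hierarchy over $M_\iota$.

**Proposition 7.** There are sets $D_\tau\subseteq V_\tau$ and surjections $\rho:D_\tau\to M_\tau$ with the following property. Given $k\ge1$, let the variables of order $\le k$ range over the $D_\tau$ and those of higher order over the $V_\tau$. Then:

(i) A formula whose variables and quantifiers all have order $\le k$ holds of $\bar x$ if and only if it holds of $\rho\bar x$ in $\mathcal M$.

(ii) The resulting structure is a model of ${\tt RT}$.

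*Proof.* At $\iota$ and $o$, let $\rho$ be the identity. For $F\in M_{\sigma\to\tau}$, put $f\in D_{\sigma\to\tau}$ and $\rho f=F$ if
$$fx\in D_\tau\quad\text{and}\quad\rho(fx)=F(\rho x)\qquad\text{for all }x\in D_\sigma.$$
Since $\rho$ is surjective at $\sigma$, there is at most one such $F$ for each $f$. Since $\rho$ is surjective at $\tau$, every $F$ has such an $f$.

The interpretations of $=,\neg,\vee$ lie in $D$ and are sent to their counterparts in $\mathcal M$. By surjectivity, the same holds for the quantifiers of order $\le k$. Now let $t$ be a term with only these quantifiers, and assign elements of $D$ to its variables. By induction on $t$, its value lies in $D$, and $\rho$ sends this value to the value of $t$ in $\mathcal M$ under the corresponding assignment. This proves (i), and it verifies instantiation at orders $\le k$.

Instantiation and extensionality at orders $>k$ are immediate, as are identity and infinity. For (1) with $m\le k$, the antecedent says that $s$ and $t$ agree on arguments from $D$. Hence $\rho s=\rho t$, and the consequent follows from (i). ∎

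**Definition 8.** A *definition of number of order $k$* consists of formulas ${\rm Num}(x)$, ${\rm Zero}(x)$ and ${\rm Suc}(x,y)$, where $x$ and $y$ have a common type and all variables and quantifiers have order $\le k$. We require only that, in the full hierarchy over $\omega$, for each $n$ some element of ${\rm Num}$ cannot be reached from an element of ${\rm Zero}$ in at most $n$ steps of ${\rm Suc}$.

The classes $N_k$ and Russell's inductive cardinals of any fixed order are examples.

**Theorem 9.** For no definition of number of order $k$ does ${\tt RT}$ prove
$$\forall X^{k+1}\big[\forall x({\rm Zero}(x)\to Xx)\wedge\forall x,y(Xx\wedge{\rm Suc}(x,y)\to Xy)\to\forall x({\rm Num}(x)\to Xx)\big].$$

*Proof.* By recursive saturation, some element of ${\rm Num}$ in $\mathcal M$ cannot be reached from ${\rm Zero}$ in finitely many steps. In the model of Proposition 7, let $X$ consist of those $x\in D_\tau$ for which $\rho x$ can be so reached. This class is available at order $k+1$. By Proposition 7(i), it satisfies the antecedent and not the consequent. ∎

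**Corollary 10.** For no $m\ge1$ does ${\tt RT}$ prove $N_m\subseteq N_{m+1}$. In particular, the claim of Appendix B is not provable in ${\tt RT}$.

*Proof.* Apply Theorem 9 with $k=m$ and ${\rm Num}=N_m$. ∎

## 3. Definable Families and the Interpretation of ${\tt PA}$ in ${\tt RT}$

The main result of this section is Theorem 20. In §3.1 we introduce the families of definable objects. In §3.2 we use them to iterate operations of arbitrary type without raising their order. In §3.3 we show that these iterates can replace the recursors in Gödel's functional interpretation [8].

### 3.1. Generalities on Definable Families

Fix $k\ge k_0$. Call a term *small* if it has order $k$ and *large* if it has order $k+1$. So large formulas may quantify over small variables. The letters $i,j,m,n$ range over $N$ in this section, except in the statement of Theorem 20. A *cut* is an inductive initial segment of $N$.

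Every large inductive class $X$ contains the large cut $\{n:\forall j\le n\ Xj\}$. Hence $N_{k+1}$ is the intersection of the large cuts.

For large terms, write $s\equiv t$ if $s\bar z\leftrightarrow t\bar z$ for all large $\bar z$. By (1), such terms may be substituted for each other in any large formula. In particular, we have definition by cases. If $\theta,s,t$ are large, then
$$\lambda\bar z.(\theta\wedge s\bar z)\vee(\neg\theta\wedge t\bar z)\tag{2}$$
is large, and it is $\equiv s$ if $\theta$ holds and $\equiv t$ otherwise.

**Definition 11.** For a tuple $\bar p$ of large terms, $D(\bar p)$ is the family of terms $u\bar p$ with $u$ small. We write $(\forall x\in D(\bar p))\,\varphi(x)$ for $\forall u^k\varphi(u\bar p)$, where the type of $u$ is determined by those of $\bar p$ and $x$. A tuple lies in $D(\bar p)$ if each of its components does.

**Proposition 12.** (i) If $\varphi$ is large, then so is $(\forall x\in D(\bar p))\,\varphi$.

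(ii) $\bar p\in D(\bar p)$ and $D(\bar p)\subseteq D(\bar p,\bar q)$.

(iii) If $t$ is small and $x_1,\dots,x_r\in D(\bar p)$, then $tx_1\cdots x_r\in D(\bar p)$.

*Proof.* Part (i) holds because the new quantifier has order $k$. For (ii), use projections. For (iii), if $x_i=u_i\bar p$, then $\lambda\bar w.\,t(u_1\bar w)\cdots(u_r\bar w)$ is small, and applying it to $\bar p$ gives $tx_1\cdots x_r$. ∎

### 3.2. Iteration without Increase of Order

In this subsection $x$ and $y$ are finite tuples of relation variables, and $\equiv$ is read componentwise. Large terms may contain additional large parameters.

**Remark 13.** We cannot directly define the iterates of an operation $f$ by $g(n+1)\equiv f(g(n))$, because $\equiv$ quantifies over large objects. But we can put the new application of $f$ on the inside. Then the recursion for the value at an argument $\bar z$ mentions no other argument, and it can be solved within $D(f,\bar z)$. Extensionality makes the resulting equation available in every large context.

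**Theorem 14.** Let $x_0$ and $f(m,x)$ be tuples of large terms having the types of $x$, and put $\mathcal X=D(f,x_0)$. There is a tuple of large terms $h(n,m,x)$ such that ${\tt RT}$ proves, for all $n,m\in N$ and $x\in\mathcal X$,
$$h(0,m,x)\equiv x,\qquad h(n+1,m,x)\equiv h(n,m+1,f(m,x)).\tag{3}$$

*Proof.* We define the $\ell$th component of $h$. Let $\bar z$ be a full list of arguments for $x_\ell$. Let ${\rm Sol}(s,n)$ say that, for all $m\in N$ and $x\in\mathcal X$,
$$s(0,m,x)\leftrightarrow x_\ell\bar z\qquad\text{and}\qquad\forall i<n\ \big[s(i+1,m,x)\leftrightarrow s(i,m+1,f(m,x))\big].$$
Put
$$h_\ell(n,m,x)=\lambda\bar z.\ (\forall s\in D(f,\bar z))\,\big[{\rm Sol}(s,n)\to s(n,m,x)\big].$$
This term is large by Proposition 12. Now fix large $\bar z$ and $x\in\mathcal X$.

The relation $\lambda i\,m'\,x'.\,x'_\ell\bar z$ lies in $D(f,\bar z)$ and satisfies ${\rm Sol}(\cdot,0)$. Moreover, every $s$ with ${\rm Sol}(s,0)$ satisfies $s(0,m,x)\leftrightarrow x_\ell\bar z$. This gives the first equation.

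For the second equation, suppose first that $h_\ell(n,m+1,f(m,x))\bar z$ holds and that $s\in D(f,\bar z)$ satisfies ${\rm Sol}(s,n+1)$. Then ${\rm Sol}(s,n)$, so $s(n,m+1,f(m,x))$, and so $s(n+1,m,x)$. Thus $h_\ell(n+1,m,x)\bar z$ holds.

Conversely, suppose that $h_\ell(n+1,m,x)\bar z$ holds and that $s\in D(f,\bar z)$ satisfies ${\rm Sol}(s,n)$. Define
$$s'=\lambda i\,m'\,x'.\ \big[i\ne n+1\wedge s(i,m',x')\big]\vee\big[i=n+1\wedge s(n,m'+1,f(m',x'))\big].$$
Then $s'\in D(f,\bar z)$ by Proposition 12(iii), and ${\rm Sol}(s',n+1)$ by construction. Hence $s'(n+1,m,x)$, that is, $s(n,m+1,f(m,x))$. Thus $h_\ell(n,m+1,f(m,x))\bar z$ holds. ∎

No induction was used here, so (3) holds on all of $N$ and not merely on a cut depending on $\bar z$. This is what allows us to apply extensionality in the next proof.

**Theorem 15.** Let $A(n,x,y)$ be a large formula, and let $x_0$, $f(n,x)$ and $q(n,x,y)$ be tuples of large terms. Suppose that ${\tt RT}$ proves, for all $n\in N$ and all large $x,y$,
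$$A(0,x_0,y)\qquad\text{and}\qquad A(n,x,q(n,x,y))\to A(n+1,f(n,x),y).\tag{4}$$
Then there are large terms $g(n)$ and $I(y)$ such that ${\tt RT}$ proves that $I(y)$ is a cut and that $A(n,g(n),y)$ for all $n\in I(y)$.

*Proof.* Take $\mathcal X$ and $h$ from Theorem 14, and put $g(n)=h(n,0,x_0)$. Given $y$, put $\mathcal Y=D(f,x_0,q,y)$ and define the large formula
$$G(m,x)\ :\Longleftrightarrow\ (\forall y'\in\mathcal Y)\ A(m,x,y').$$
Then $G(0,x_0)$ holds. If $x\in\mathcal X$, then $f(m,x)\in\mathcal X$ and $\mathcal Y$ is closed under $q(m,x,\cdot)$. So (4) gives
$$G(m,x)\to G(m+1,f(m,x))\qquad\text{for }x\in\mathcal X.\tag{5}$$
Consider the large class
$$J=\big\{n:\ \forall m\ (\forall x\in\mathcal X)\ [\,G(m,x)\to G(m+n,h(n,m,x))\,]\big\}.$$
By (3) and extensionality, $0\in J$. Suppose that $n\in J$, that $x\in\mathcal X$, and that $G(m,x)$. By (5) and the definition of $J$,
$$G\big(m+1+n,\ h(n,m+1,f(m,x))\big).$$
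By (3) and extensionality, this is equivalent to $G(m+n+1,h(n+1,m,x))$. Hence $n+1\in J$.

So $I(y)=\{n:\forall j\le n\ j\in J\}$ is a cut. For $n\in I(y)$, taking $m=0$ and $x=x_0$ gives $G(n,g(n))$. Since $y\in\mathcal Y$, we obtain $A(n,g(n),y)$. ∎

### 3.3. Application to Peano Arithmetic

We use Shoenfield's form of the functional interpretation [16, §8.3], with large formulas in the role of quantifier-free formulas.

**Definition 16.** The *external formulas* are built by $\neg$, $\vee$ and quantifiers over large variables, starting from *atoms*, which are large formulas with no free variables other than large ones. To each external $\varphi$ we assign a formula $\varphi^S=\forall a\exists b\,A(a,b)$, where $a,b$ are tuples of large variables and the *matrix* $A$ is large. Atoms are unchanged. If $\psi^S=\forall c\exists d\,C(c,d)$, then
$$(\neg\varphi)^S=\forall B\exists a\,\neg A(a,Ba),\qquad(\varphi\vee\psi)^S=\forall a,c\,\exists b,d\,(A\vee C),\qquad(\forall Z\varphi)^S=\forall Z,a\,\exists b\,A.$$
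We say that $\varphi$ is *realized* if ${\tt RT}\vdash A(a,t)$ for some tuple $t$ of large terms.

We may assume that the variables of $t$ are among $a$ and the free variables of $\varphi$, since any others can be replaced by closed terms.

**Proposition 17.** Every provable atom is realized. The realized formulas are closed under classical predicate logic, with large terms as the instantiating terms.

*Proof.* The first claim is trivial. For the second, we check the axioms and rules of Shoenfield's calculus.

The matrix of $\neg\varphi\vee\varphi$ is $\neg A(a',Ba')\vee A(a,b)$, with $B$ and $a$ given. Take $a'=a$ and $b=Ba$. The matrix of $\neg\forall Z\varphi(Z)\vee\varphi(t)$ is $\neg A(Z,a',BZa')\vee A(t,a,b)$. Take $Z=t$, $a'=a$ and $b=Bta$.

For adding a disjunct, use arbitrary new witnesses. For associativity, and for passing from $\varphi\vee\psi$ to $\forall Z\varphi\vee\psi$ with $Z$ not free in $\psi$, keep the same witnesses. For contraction, we obtain $A(a,t_1)\vee A(a,t_2)$ by identifying the two universal tuples, and we choose between $t_1$ and $t_2$ by (2).

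For cut, we have provable formulas
$$A(a,t(a,c))\vee C(c,s(a,c))\qquad\text{and}\qquad\neg A(r(B,e),B\,r(B,e))\vee E(e,w(B,e)).$$
Substitute $B=\lambda a.t(a,c)$ and then $a=r(B,e)$. The two instances of $A$ coincide, leaving $C(c,s(a,c))\vee E(e,w(B,e))$. ∎

**Definition 18.** For a large class $Y$ of individuals, let $|Y|$ be the unique element of $Y\cap N$ if there is exactly one, and $0$ otherwise. Define large terms $0^*=\{0\}$ and $S^*Y=\{|Y|+1\}$, and similarly $+^*$ and $\times^*$. For a large class $I$, let $I^\circ$ be $I$ if $I$ is a cut and $N$ otherwise. Let $K(Y)$ be the external formula $\forall I\,(|Y|\in I^\circ)$.

For a formula $\varphi$ of arithmetic, the external formula $\varphi^K$ is obtained as follows. Replace the variables by large class variables and the function symbols by their starred versions. Replace $s=t$ and $s\le t$ by the atoms $|s^*|=|t^*|$ and $|s^*|\le|t^*|$. Relativize the quantifiers to $K$.

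**Proposition 19.** Let $\psi(Y)$ be an external formula whose atoms provably depend on $Y$ only through $|Y|$. If $\psi(0^*)$ and $\psi(Y)\to\psi(S^*Y)$ are realized, then so is $K(Y)\to\psi(Y)$.

*Proof.* Let $\psi^S=\forall a\exists b\,C(Y,a,b)$. The matrix $C$ also depends on $Y$ only through $|Y|$. By hypothesis, there are large terms $t,q_0,r$ such that ${\tt RT}$ proves
$$C(0^*,a,t(a))\qquad\text{and}\qquad C\big(Y,q_0(Y,B,c),B\,q_0(Y,B,c)\big)\to C\big(S^*Y,c,r(Y,B,c)\big).$$
So (4) holds with
$$A(n,x,y)=C(\{n\},y,xy),\quad x_0=\lambda a.t(a),\quad f(n,x)=\lambda c.\,r(\{n\},x,c),\quad q(n,x,y)=q_0(\{n\},x,y).$$
Take $g$ and $I$ from Theorem 15. The interpretation of $K(Y)\to\psi(Y)$ is
$$\forall a\,\exists I,b\ \big[\,|Y|\notin I^\circ\vee C(Y,a,b)\,\big].$$
It is witnessed by $I(a)$ and $g(|Y|)\,a$. Here each component of $g(|Y|)$ is the large term $\lambda\bar z.\exists n\,(n=|Y|\wedge g_\ell(n)\bar z)$, which is $\equiv g_\ell(n)$ when $n=|Y|$. ∎

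**Theorem 20.** For every $m>k_0$, ${\tt RT}$ proves that $N_m$ is closed under $+$ and $\times$, and it proves the relativization to $N_m$ of each $\Pi_2$-theorem of ${\tt PA}$.

*Proof.* Take $k=m-1$, and axiomatize ${\tt PA}$ by quantifier-free axioms and the induction schema. We use Proposition 17 throughout.

*Step 1: if ${\tt PA}$ proves a sentence $\varphi$, then $\varphi^K$ is realized.* The formulas $K(0^*)$ and $K(Y)\to K(S^*Y)$ follow logically from provable atoms, as do the translations of the quantifier-free axioms and of the equality axioms. Applying Proposition 19 to $K(X)\to K(X+^*Y)$, and then to $K(X)\to K(X\times^*Y)$, realizes the closure of $K$ under addition and multiplication.

For an instance of induction, let $H$ say that the parameters satisfy $K$, that $\varphi^K(0^*)$, and that
$$\forall Z\,\big(K(Z)\wedge\varphi^K(Z)\to\varphi^K(S^*Z)\big).$$
Let $\psi(Y)$ be $K(Y)\wedge(H\to\varphi^K(Y))$. Both hypotheses of Proposition 19 follow by logic from what we have already realized. Its conclusion logically implies the translated induction axiom. So all translated axioms, and hence all translated theorems, are realized.

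*Step 2: bounded formulas are absolute.* For $\theta\in\Delta_0$, we claim that
$$K(\bar X)\to\big(\theta^K(\bar X)\leftrightarrow\theta(|\bar X|)\big)$$
is realized, where $\theta(|\bar X|)$ is the atom that evaluates $\theta$ in $N$. The proof is by induction on $\theta$. The only case needing comment is that of a true atom $\exists y\le t\ \theta_0$. Since $N$ satisfies $I\Delta_0$, there is a least witness, and its singleton is given by a large term $W$. Since $|W|\le|t^*|$ and cuts are closed downwards, $K(t^*)$ implies $K(W)$.

*Step 3: extraction of witnesses.* Suppose that ${\tt PA}\vdash\forall\bar x\exists y\,\theta(\bar x,y)$ with $\theta\in\Delta_0$. By Steps 1 and 2, the formula $K(\bar X)\to\exists Y(K(Y)\wedge\theta(|\bar X|,|Y|))$ is realized. So is its logical consequence
$$\exists\bar J,Y\ \Big[\bigwedge_i|X_i|\in J_i^\circ\ \to\ |Y|\in I^\circ\wedge\theta(|\bar X|,|Y|)\Big],$$
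in which $\bar X$ and $I$ are free. This formula is existential, so a realization gives witnesses for it in ${\tt RT}$.

Thus ${\tt RT}$ proves that, for $\bar x\in N_m$, every large cut contains some $y$ with $\theta(\bar x,y)$. The least such $y$ in $N$ then lies in every large cut, and so in $N_m$. In particular, $N_m$ is closed under $+$ and $\times$. Since $N_m$ is an initial segment of $N$, bounded formulas have the same meaning in both. ∎

**Corollary 21.** ${\tt PA}\le_{\rm I}{\tt RT}$.

*Proof.* The theory in Proposition 5(ii) has a $\Pi_2$-axiomatization by theorems of ${\tt PA}$. So by Theorem 20 it holds in $N_m$. ∎

The proof of any one instance of Theorem 20 uses finitely many types, and these do not depend on $k$. So if the order of a variable is required to be at least the height of its type, each finite subtheory of ${\tt PA}$ is still interpretable.

## 4. Cut Elimination and the Interpretation of ${\tt RT}$ in ${\tt PA}$

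In this section we show that ${\tt PA}$ proves the consistency of each finite part of ${\tt RT}$. As in Schütte's treatment of ramified type theory [15], we eliminate cuts, and as in Takeuti [18], we treat extensionality as a rule. The usual ranks of formulas do not suffice here, since instantiating $u$ in $u(p)$ can nest the quantifiers of $p$ arbitrarily deeply. We replace ranks by Tait's computability predicates [17].

### 4.1. The Calculi

Fix a finite set $\mathcal S$ of types, closed under subtypes. We consider only terms all of whose subterms have types in $\mathcal S$, and we write them in long normal form. A *sequent* is a finite set of formulas, read as a disjunction.

For $s,t$ of relation type, "$\Gamma,s\approx_mt$" abbreviates the two sequents $\Gamma,\neg s\bar z,t\bar z$ and $\Gamma,\neg t\bar z,s\bar z$. Here $\bar z$ are distinct new variables, those of relation type having order $m$. For individual terms it abbreviates $\Gamma,s=t$.

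**Definition 22.** For $n\ge1$, the formulas of the calculus ${\tt G}_n$ are those of order $n$. The formulas of ${\tt G}_0$ are the first-order formulas in $0,S,=$. The *logical rules* are
$$\frac{\Gamma,\varphi}{\Gamma,\neg\neg\varphi}\qquad\frac{\Gamma,\varphi,\psi}{\Gamma,\varphi\vee\psi}\qquad\frac{\Gamma,\neg\varphi\quad\ \Gamma,\neg\psi}{\Gamma,\neg(\varphi\vee\psi)}\qquad\frac{\Gamma,FX}{\Gamma,\forall F}\qquad\frac{\Gamma,\neg Ft}{\Gamma,\neg\forall F}$$
where $X$ is new, and $X$ and $t$ have the order of the quantifier. The *auxiliary rules* are:

- cut;
- the initial sequents, namely those containing $\{\neg\varphi,\varphi\}$, $\{a=a\}$, $\{Sa\ne0\}$, $\{Sa\ne Sb,\ a=b\}$, or $\{a\ne b,\ \neg\varphi(a),\ \varphi(b)\}$;
- for $1\le m\le n$, the rule $({\rm Ext}_m)$, which infers $\Gamma,\neg\varphi(s),\varphi(t)$ from $\Gamma,s\approx_mt$ when $s$, $t$ and $\lambda Z.\varphi$ have order $m$.

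Any finite part of ${\tt RT}$ is derivable in ${\tt G}_n$ for suitable $\mathcal S$ and $n$. We will reduce ${\tt G}_{n+1}$ to ${\tt G}_n$ through an intermediate calculus.

**Definition 23.** Fix $n\ge0$. Call the formulas of ${\tt G}_n$ *low*, and call the variables of order $n+1$ *top* variables. Write $\approx$ for $\approx_{n+1}$. The calculus ${\tt C}$ has the formulas and logical rules of ${\tt G}_{n+1}$. It has the auxiliary rules of ${\tt G}_n$, with low principal formulas and cut formulas but arbitrary side formulas. Finally, for each relation variable $X$ it has the rule
$$\frac{\Gamma,s_1\approx t_1\quad\cdots\quad\Gamma,s_r\approx t_r}{\Gamma,\ \neg X\bar s,\ X\bar t}\ \ ({\rm At}).$$

From now on, $\vdash$ means derivability in ${\tt C}$. We use weakening and the renaming of eigenvariables without comment. Note that a term instantiating a quantifier never contains a top variable.

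**Proposition 24.** For every formula $\varphi$, we have $\vdash\neg\varphi,\varphi$.

*Proof.* Use induction on the length of $\varphi$. Equations are low. For $X\bar s$, apply (At), noting that each $s_i\bar z$ is shorter than $X\bar s$. The other cases use the logical rules. ∎

**Proposition 25.** Let $x$ be a variable and let $a_1,a_2$ be terms of its type. Suppose that either

(a) $a_1$ and $a_2$ are the same term, and this term has the order of $x$; or

(b) $x$ is an individual variable or a top variable, and $\vdash\Gamma,a_1\approx a_2$.

Let $\Delta'$ result from $\Delta$ by replacing each free occurrence of $x$ by $a_1$ or by $a_2$, where the choice may vary with the occurrence. If $\vdash\Delta$, then $\vdash\Gamma,\Delta'$.

*Proof.* We use a main induction on the type of $x$ and a side induction on the derivation of $\Delta$. Think of each occurrence of $x$ as marked $1$ or $2$. Marks pass through normalization, so a marking of a principal formula induces markings of the minor formulas.

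*Logical rules.* Apply the side hypothesis and the same rule, marking all occurrences in an instantiating term by $1$. That term keeps its order, since it contains no top variable.

*Auxiliary rules.* A top variable does not occur in the low formulas involved. In case (a), substitution gives another instance of the same rule. If $x$ is an individual variable in case (b), first use $a_1$ throughout the low formulas involved. Then obtain the required marking of the principal formulas from $\Gamma,a_1=a_2$, using initial sequents and low cuts.

*The rule* (At). Let the principal formulas be $\neg X\bar s$ and $X\bar t$, and let $\bar s',\bar t'$ result from the replacement. The side hypothesis gives $\vdash\Gamma,\Delta',s_i'\approx t_i'$ for each $i$. If $X$ is not $x$, apply (At).

If $X$ is $x$, the principal formulas become $\neg a_j\bar s'$ and $a_l\bar t'$ for some $j,l\in\{1,2\}$. By (b) or by Proposition 24, we have $\vdash\Gamma,\neg a_j\bar z,a_l\bar z$, where $\bar z$ are new individual or top variables. Their types are smaller than that of $x$. Apply case (b) of the main hypothesis to each $z_i$ in turn, replacing it by $s_i'$ in the first formula and by $t_i'$ in the second. This gives $\vdash\Gamma,\Delta'$. ∎

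**Corollary 26.** Every rule of ${\tt G}_{n+1}$ other than cut is admissible in ${\tt C}$.

*Proof.* By Proposition 24, $\vdash\neg\varphi(x),\varphi(x)$. Applying Proposition 25(b) with $x$ a top variable gives $({\rm Ext}_{n+1})$. Applying it with $x$ an individual variable and $\Gamma=\{a\ne b\}$ gives the remaining initial sequents. ∎

### 4.2. Admissibility of Cut

**Definition 27.** A formula $\varphi$ is *cuttable* if $\vdash\Gamma,\varphi$ and $\vdash\Gamma,\neg\varphi$ always imply $\vdash\Gamma$. The *components* of a formula are as follows:

- of $\neg\psi$, the formula $\psi$;
- of $\psi\vee\chi$, the formulas $\psi$ and $\chi$;
- of $\forall F$, the formulas $Ft$ with $t$ of the order of the quantifier;
- of $X\bar s$, the formulas $s_i\bar z$ with $s_i$ of relation type and $\bar z$ variables.

**Proposition 28.** If $\varphi$ is low, or if all its components are cuttable, then $\varphi$ is cuttable.

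*Proof.* Low cuts are rules of ${\tt C}$. So suppose that $\varphi$ is not low. Then neither $\varphi$ nor $\neg\varphi$ is principal in an auxiliary rule.

If $\varphi$ is $\neg\psi$ or $\psi\vee\chi$, invert the corresponding logical rules, by induction on derivations, and cut on the components.

Let $\varphi$ be $\forall F$. Inversion and Proposition 25(a) turn $\vdash\Gamma,\forall F$ into $\vdash\Gamma,Ft$ for each admissible $t$. By induction on a derivation of $\Gamma',\neg\forall F$, we now obtain $\vdash\Gamma,\Gamma'$. When $\neg\forall F$ is principal, the induction hypothesis gives $\vdash\Gamma,\Gamma',\neg Ft$, and we cut on $Ft$.

Let $\varphi$ be $X\bar s$. Then $\varphi$ and $\neg\varphi$ can be principal only in (At). Cuts on components and on equations show that
$$\vdash\Gamma,\bar u\approx\bar s\ \text{ and }\ \vdash\Gamma,\bar s\approx\bar t\quad\text{imply}\quad\vdash\Gamma,\bar u\approx\bar t.\tag{6}$$
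We claim first that
$$\vdash\Gamma,\bar u\approx\bar s\ \text{ and }\ \vdash\Gamma',\neg X\bar s\quad\text{imply}\quad\vdash\Gamma,\Gamma',\neg X\bar u.\tag{7}$$
Use induction on the second derivation. The only nontrivial case is (At) with principal formulas $\neg X\bar s$ and $X\bar t\in\Gamma'$. The induction hypothesis gives $\vdash\Gamma,\Gamma',\neg X\bar u,\bar s\approx\bar t$, and we apply (6) and (At).

Now suppose that $\vdash\Gamma,\neg X\bar s$. By induction on a derivation of $\Gamma',X\bar s$, we obtain $\vdash\Gamma,\Gamma'$. The only nontrivial case is (At) with principal formulas $\neg X\bar u\in\Gamma'$ and $X\bar s$. The induction hypothesis gives $\vdash\Gamma,\Gamma',\bar u\approx\bar s$, and we apply (7). ∎

**Theorem 29.** Every formula of ${\tt C}$ is cuttable. For each fixed $\mathcal S$ and $n$, this is provable in ${\tt PA}$.

*Proof.* Define *good* terms by recursion on types. All individual terms are good. A formula is good if it is cuttable. A term $t$ of type $\sigma\to\tau$ is good if $ts$ is good for every good $s$.

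Variables are good, by induction on their type. Indeed, if $\bar s$ are good, then the components $s_i\bar z$ of $X\bar s$ are good, since the variables $\bar z$ have smaller types. So Proposition 28 applies. By the same proposition, $=$, $\neg$, $\vee$ and the individual quantifier are good.

Suppose that all constants in a term $t$ are good. Induction on $t$ shows that every result of substituting good terms for its free variables is good. In particular, $t$ is good.

We now show by induction on $m$ that the quantifiers $\forall^m_\tau$ are good. A term $t$ of order $m$ contains only quantifiers of order $<m$, so it is good by the previous paragraph. Hence, if $F$ is good, all components $Ft$ of $\forall^m_\tau F$ are cuttable, and Proposition 28 applies. So all constants, and therefore all terms, are good.

For the formalization, normalization of terms with types in $\mathcal S$ is provably total in ${\tt PA}$, and cuttability is arithmetical. Since $\mathcal S$ is finite, goodness is expressed by a single arithmetical formula. Thus every induction in this section is an instance of induction in ${\tt PA}$. ∎

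**Theorem 30.** For each $\mathcal S$ and $n$, ${\tt PA}$ proves that ${\tt G}_n$ does not derive the empty sequent.

*Proof.* We use an external induction on $n$. The calculus ${\tt G}_0$ is first-order logic with identity and two axioms of ${\tt PA}$, and ${\tt PA}$ proves the consistency of each of its finite subtheories.

Now argue in ${\tt PA}$, and suppose that ${\tt G}_{n+1}$ derives the empty sequent. By Corollary 26 and Theorem 29, so does ${\tt C}$. Consider such a derivation, read upwards from its root. If $n=0$, then all its formulas are first-order, and it is a derivation in ${\tt G}_0$.

If $n\ge1$, then no quantifier of order $n$ occurs in the derivation. For low formulas contain none, and neither do the terms that instantiate quantifiers of order $<n$. Replace the top variables injectively by unused variables of order $n$. All formulas are now low. Each application of (At) becomes derivable in ${\tt G}_n$ by changing one argument at a time, using $({\rm Ext}_n)$, initial sequents and cut. So ${\tt G}_n$ derives the empty sequent, contrary to the induction hypothesis. ∎

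**Corollary 31.** (i) ${\tt RT}\equiv_{\rm I}{\tt PA}$.

(ii) For $m>k_0$ and any $\Pi_1$-sentence $\pi$, ${\tt RT}$ proves that $\pi$ holds in $N_m$ if and only if ${\tt PA}\vdash\pi$.

(iii) ${\tt RT}$ does not interpret ${\tt ACA}_0$, and so does not interpret second-order arithmetic.

*Proof.* A finite part of ${\tt RT}$ mentions finitely many types and orders. So first-order derivations from it translate, provably in ${\tt PA}$, into a single calculus ${\tt G}_n$. By Theorem 30, ${\tt PA}$ proves its consistency. Part (i) now follows from Proposition 5(i) and Corollary 21.

For (ii), one direction is Theorem 20. Conversely, if ${\tt RT}$ proves that $\pi$ holds in $N_m$, then a finite part of ${\tt RT}$ interprets ${\tt Q}+\pi$. Hence ${\tt PA}\vdash{\rm Con}({\tt Q}+\pi)$, and ${\tt PA}\vdash\pi$ by provable $\Sigma_1$-completeness.

For (iii), ${\tt ACA}_0$ is finitely axiomatizable. If it were interpretable in ${\tt RT}$, then ${\tt PA}$ would prove ${\rm Con}({\tt ACA}_0)$, contrary to the Second Incompleteness Theorem. ∎

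## 5. Further Questions

**Question 32.** Theorem 15 uses extensionality at every type. What is the interpretability strength of ${\tt RT}$ if extensionality is assumed only for relations between individuals?

**Question 33.** The interpretation in Corollary 21 passes through the arithmetized completeness theorem, so its numbers are not those of $N_m$. Exactly which arithmetical sentences does ${\tt RT}$ prove about $N_m$? In particular, does Corollary 31(ii) extend to $\Pi_2$-sentences?

**Question 34.** Does Corollary 31 remain true when ramified forms of Russell's multiplicative axiom are added?
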